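# A short proof of the convex strange term for non-local energies at the critical exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brusca and Fusco computed the Γ-limit of convolution-type and lattice energies with $d$-growth on periodically perforated domains of $\mathbb R^d$, and showed that its "strange term" is convex. We give a short proof of their theorem in full generality. The key observation is that mollification at one well-chosen scale, between the interaction length and the size of the holes, turns the non-local energy into the homogenized local energy with no asymptotic increase, even for non-convex integrands. Clarkson's inequality provides the scale. The remaining local problem needs one cut-off per hole and one subadditivity inequality.

## 1. Introduction

### 1.1 Setting and statement

Let $d\ge2$, $m\ge1$, and let $\Omega\subset\mathbb R^d$ be a bounded open set with Lipschitz boundary. Competitors take values in $\mathbb R^m$. Write $Q(x,s)=x+(-s/2,s/2)^d$, $Q(s)=Q(0,s)$ and $Y=(0,1)^d$. We treat two settings at once. Here $U\subset\mathbb R^d$ is open.

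* **Continuous.** $\nu_\varepsilon$ is Lebesgue measure and $U_\varepsilon(\xi)=\{x\in U:x+\varepsilon\xi\in U\}$. Every $u\in L^d(U)$ is *admissible*.
* **Discrete.** $\nu_\varepsilon$ is $\varepsilon^d$ times the counting measure on $\varepsilon\mathbb Z^d$ and $U_\varepsilon(\xi)=\{x:[x,x+\varepsilon\xi]\subset U\}$. A function $u\in L^d(U)$ is *admissible* if, for each $\alpha\in U\cap\varepsilon\mathbb Z^d$, it has a constant value $u(\alpha)$ on the *cell* $\alpha+[0,\varepsilon)^d$.

Let $f:\mathbb R^d\times\mathbb R^m\to[0,\infty)$ be Borel, put $M(\xi)=\sup_{|z|=1}f(\xi,z)$, and assume:

* **(H)** $f(\xi,tz)=t^df(\xi,z)$ for $t\ge0$.
* **(G0)** There are $c_0>0$ and $r_0>1$ such that $f(\xi,\cdot)\ge c_0|\cdot|^d$ for $\nu_1$-a.e. $|\xi|\le r_0$.
* **(G1)** $\int M(\xi)(1+|\xi|^d)\,d\nu_1(\xi)<\infty$.
* **(L)** $|f(\xi,z)-f(\xi,z')|\le CM(\xi)(|z|^{d-1}+|z'|^{d-1})|z-z'|$.

For admissible $u$ set
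$$
E_\varepsilon(u,U)=\int_{\mathbb R^d}\int_{U_\varepsilon(\xi)}f(\xi,D^\xi_\varepsilon u(x))\,d\nu_\varepsilon(x)\,d\nu_1(\xi),
\qquad D_\varepsilon^\xi u(x)=\frac{u(x+\varepsilon\xi)-u(x)}{\varepsilon},
$$
and set $E_\varepsilon(u,U)=+\infty$ otherwise. By (H), these are the energies of [BF].

Apart from textbook facts, we quote only the published homogenization theorem for domains *without holes*. It is also the starting point of [BF].

**Theorem A** ([AABPT, Thm. 6.1, Prop. 6.4]; [AC, Thm. 4.1, Cor. 4.6]). *The formula*
$$
g(A)=f_{\rm hom}(A)=\lim_{R\to\infty}R^{-d}\inf\{E_1(u,Q(R)):\ u(x)=Ax\ \ \nu_1\text{-a.e. where }\operatorname{dist}(x,\partial Q(R))\le1\}
$$
*defines a quasiconvex, positively $d$-homogeneous function on $\mathbb R^{m\times d}$ with $C^{-1}|A|^d\le g(A)\le C|A|^d$. Put $E_0(u,U)=\int_Ug(\nabla u)\,dx$ for $u\in W^{1,d}(U)$, and $E_0(u,U)=+\infty$ otherwise.*

*(a) If $U$ is bounded and Lipschitz, then $E_\sigma(\cdot,U)$ Γ-converges to $E_0(\cdot,U)$ in $L^d(U)$ as $\sigma\to0$. In particular, $E_0(\cdot,U)$ is lower semicontinuous in $L^d(U)$.*

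*(b) For every $A\in\mathbb R^{m\times d}$ and every positive integer $T$,*
$$
\lim_{\sigma\to0}\inf\{E_\sigma(u,Y):\ u(x)=Ax\ \ \nu_\sigma\text{-a.e. where }\operatorname{dist}(x,\partial Y)\le T\sigma\}=g(A).
$$

Let $\delta=\delta_\varepsilon\to0$ and $r=r_\varepsilon\to0$ satisfy
$$
\varepsilon/r\to0,\qquad \delta^{-d}\,|\log r|^{1-d}\to\gamma\in(0,\infty).\tag{1}
$$
Put $P(s)=\bigcup_{i\in\mathbb Z^d}\overline Q(i\delta,s)$. Define $F_\varepsilon(u)=E_\varepsilon(u,\Omega)$ if $u$ is admissible and vanishes $\nu_\varepsilon$-a.e. on $\Omega\cap P(r)$, and $F_\varepsilon(u)=+\infty$ otherwise.

**Theorem 1.** *The limit*
$$
\varphi(z)=\lim_{L\to\infty}(\log L)^{d-1}\min\Big\{\int_{Q(L)}g(\nabla v)\,dx:\ v-z\in W^{1,d}_0(Q(L)),\ v=0\text{ on }Q(1)\Big\}
$$
*exists for every $z\in\mathbb R^m$, and $\varphi$ is convex. As $\varepsilon\to0$, the functionals $F_\varepsilon$ Γ-converge in $L^d(\Omega)$ to $F(\cdot,\Omega)$, where*
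$$
F(u,U)=\int_U g(\nabla u)\,dx+\gamma\int_U\varphi(u)\,dx
$$
*for $u\in W^{1,d}(U)$, and $F(u,U)=+\infty$ otherwise.*

This contains the main theorem of Brusca and Fusco [BF, Thm. 3.4]. They assume $\exp(-(\gamma\delta^d)^{1/(1-d)})/r\to1$, which implies the second condition in (1). They also assume $\delta/\varepsilon\in\mathbb N$, which we do not need.

### 1.2 Previous work

Strange terms go back to Marchenko–Khruslov [MK] and Cioranescu–Murat [CM]. For local vectorial energies with $p$-growth, the Γ-limit was found by Ansini–Braides [AB] for $p<d$ and by Sigalotti [S] for $p=d$. For $p<d$, convolution energies were treated by Alicandro–Gelli–Leone [AGL] and lattice energies with $\varepsilon\ll r$ by Fusco [F].

To our knowledge, the only previous proof of the present result is that of [BF]. It estimates the non-local energy on an unbounded number of concentric frames around each hole. This requires:

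* a non-local joining lemma on all these frames;
* a four-parameter family of non-local capacities, with uniform estimates and three successive limits;
* non-local and discrete Poincaré and Poincaré–Wirtinger inequalities, and a non-local compactness theorem;
* reductions to bounded sequences and to Γ-limits of finite-range energies;
* the existence of the limit $\varphi$, quoted from [S].

### 1.3 What is new

Our proof uses none of these tools. We separate the scales through two statements in which no holes appear.

* **Smoothing** (Proposition 3) passes from $E_\varepsilon$ to $E_0$ by a single convolution at a scale $\varepsilon\ll h\ll r$. This is the main new step. Jensen's inequality does not apply to non-convex integrands, and the choice of $h$ takes its place.
* **Lifting** (Proposition 4) passes from $E_0$ to $E_\varepsilon$ by adding cell correctors.

Both allow the energy to concentrate, and both preserve zero sets up to a layer of width $o(r)$. So the holes need only be studied for the local energy. We do this from scratch in Section 5.

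Several ingredients are classical. Inequality (6) below is an elementary form of the embedding $W^{1,p}\subset B^1_{p,p}$ for $p\ge2$. Finding a scale of almost affine behaviour is familiar from quantitative differentiation [D, BJLPS]. Inequality (7) is proved like Ehrling's lemma. Lemma 2 is a whole-space form of estimates in [AC, AABPT]. The cut-off in Proposition 6 is De Giorgi's slicing, as used in [AB]. Nested capacitary potentials, as in Lemma 5, also underlie the convexity proof in [BF].

## 2. Conventions and a translation estimate

Throughout, $\varepsilon$ runs along an arbitrary sequence tending to $0$ and is taken small enough. We often omit it as a subscript. Constants $C$ do not depend on $\varepsilon$ or on the auxiliary parameters $\eta,n,T,K$, and $o(1)$ refers to $\varepsilon\to0$ with these parameters fixed. We write $a\ll b$ for $a/b\to0$, and $\|\cdot\|$ for the norm of $L^d(\mathbb R^d)$.

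A finite quasiconvex function is locally Lipschitz, so homogeneity gives
$$
|g(A)-g(B)|\le C(|A|+|B|)^{d-1}|A-B|.\tag{2}
$$

Let $\Pi$ be the identity in the continuous setting and the operator of averaging over cells in the discrete setting. It is a contraction of $L^d(\mathbb R^d)$ onto the admissible functions. It commutes with $D^\xi=D^\xi_\varepsilon$ for $\nu_1$-a.e. $\xi$, and $\|\Pi v-v\|\le C\varepsilon\|\nabla v\|$. For a function that is constant on cells, the integrals in $d\nu_\varepsilon$ and $dx$ over any union of cells agree.

**Lemma 2.** *Let $w$ be admissible on $\mathbb R^d$, and put $[w]^d=\int_{|\xi|\le1}\|D^\xi w\|^d\,d\nu_1(\xi)$. Then*
$$
\|w(\cdot+y)-w\|\le C(\varepsilon+|y|)\,[w]\qquad\text{for all }y\in\mathbb R^d.
$$

*Proof.* The function $\omega(y)=\|w(\cdot+y)-w\|$ is even and subadditive, so it suffices to treat $|y|\le\varepsilon$. In the continuous setting, average $\omega(y)\le\omega(y/2+y')+\omega(y/2-y')$ over $|y'|\le\varepsilon/2$ and use Hölder's inequality. In the discrete setting, for $0\le t\le\varepsilon$ the difference $w(x+te_k)-w(x)$ is either $0$ or $w(x+\varepsilon e_k)-w(x)$. Hence $\omega(y)\le\sum_k\omega(\varepsilon e_k)\le d\varepsilon[w]$. ∎

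## 3. Smoothing

Let $B_1$ be the unit ball. Fix an even mollifier $\rho\in C_c^\infty(B_1)$ with $\rho\ge0$ and $\int\rho=1$, and let $\rho_h=h^{-d}\rho(\cdot/h)$.

**Proposition 3.** *Let $w_\varepsilon\in L^d(\mathbb R^d)$ satisfy*
$$
\|w_\varepsilon(\cdot+y)-w_\varepsilon\|\le C\varepsilon\qquad\text{for }|y|\le\varepsilon.\tag{3}
$$
*There are scales $h=h_\varepsilon$ with $\varepsilon\ll h\ll r$ such that $v_\varepsilon=w_\varepsilon*\rho_h$ satisfies*
$$
\|v_\varepsilon-w_\varepsilon\|=o(h),\qquad\|\nabla v_\varepsilon\|+h\|\nabla^2v_\varepsilon\|\le C,\tag{4}
$$
*and, for all bounded open sets $U\Subset V$,*
$$
E_0(v_\varepsilon,U)\le\min\{E_\varepsilon(w_\varepsilon,V),\,E_0(w_\varepsilon,V)\}+o(1).\tag{5}
$$

*Proof.* **Step 1: the scale.** For $h>0$ put
$$
a(h)=h^{-d}\int_{B_1}\|w(\cdot+hy)-w\|^d\,dy.
$$
By (3), $a(\varepsilon)\le C$. Since $d\ge2$, Clarkson's inequality holds for $p,q\in\mathbb R^m$:
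$$
\Big|\frac{p+q}2\Big|^d+\Big|\frac{p-q}2\Big|^d\le\Big(\frac{|p|^2+|q|^2}2\Big)^{d/2}\le\frac{|p|^d+|q|^d}2.
$$
Take $p=w(x+hy)-w(x)$ and $q=w(x)-w(x-hy)$, and integrate in $x$ and $y$:
$$
a(2h)+h^{-d}\int_{B_1}\Big\|\frac{w(\cdot+hy)+w(\cdot-hy)}2-w\Big\|^d\,dy\le a(h).
$$
Because $\rho$ is even, $w*\rho_h-w$ is the $\rho(y)\,dy$-average of the function inside this norm. Therefore
$$
h^{-d}\|w*\rho_h-w\|^d\le C\big(a(h)-a(2h)\big).\tag{6}
$$

Choose integers $N=N_\varepsilon\to\infty$ with $4^N\varepsilon\ll r$. For $h=2^k\varepsilon$, $k\ge0$, the differences $a(h)-a(2h)$ are nonnegative and their sum is at most $a(\varepsilon)$. So some $k\in\{N,\dots,2N-1\}$ gives $a(h)-a(2h)\le C/N$. Fix this $h$. Then (6) gives the first part of (4).

Since $\nabla\rho$ and $\nabla^2\rho$ have integral zero, for $j=1,2$ we have
$$
|\nabla^jv(x)|\le Ch^{-j}\int_{B_1}|w(x+hy)-w(x)|\,dy.
$$
Together with $a(h)\le a(\varepsilon)\le C$, this gives the rest of (4).

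**Step 2: one cube.** We claim that for each $\eta>0$ there is $n\in\mathbb N$ with the following property. If $h/\varepsilon\ge n$ is an integer and $q=h(i+Y)$ with $i\in\mathbb Z^d$, then *all* $v\in W^{2,d}(q)$ and $w\in L^d(q)$ satisfy
$$
E_0(v,q)\le\min\{E_\varepsilon(w,q),E_0(w,q)\}+\eta\int_q\big(|\nabla v|^d+h^d|\nabla^2v|^d\big)+\frac n{h^d}\int_q|v-w|^d.\tag{7}
$$

The change of variables $x\mapsto h(i+x)$ preserves every term if $(q,h,\varepsilon)$ is replaced by $(Y,1,\varepsilon/h)$. It also maps lattice to lattice, since $h/\varepsilon$ is an integer. So if the claim is false, then for every $n$ inequality (7) fails on $Y$, with $h=1$, for some $v_n,w_n$ and some interaction length $\sigma_n\le1/n$. In particular $\nabla v_n\not\equiv0$.

We may subtract a common constant from $v_n,w_n$ and multiply both by a positive number. Thus we may assume
$$
\int_Yv_n=0,\qquad\int_Y\big(|\nabla v_n|^d+|\nabla^2v_n|^d\big)=1.
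$$
By Rellich's theorem, a subsequence of $v_n$ converges strongly in $W^{1,d}(Y)$ to some $v_\infty$. The failure of (7) gives $\int_Y|v_n-w_n|^d\le C/n$, so $w_n\to v_\infty$ in $L^d(Y)$. By (2), the failure of (7), and Theorem A(a),
$$
E_0(v_\infty,Y)=\lim_nE_0(v_n,Y)\ge\liminf_n\min\{E_{\sigma_n}(w_n,Y),E_0(w_n,Y)\}+\eta\ge E_0(v_\infty,Y)+\eta.
$$
This contradiction proves the claim.

**Step 3: summation.** Apply (7) to $v_\varepsilon,w_\varepsilon$ on the cubes $h(i+Y)$ that meet $U$. They are disjoint, lie in $V$, and cover $U$ up to a null set. Both $E_\varepsilon$ and $E_0$ are superadditive in the domain, so (4) yields
$$
E_0(v_\varepsilon,U)\le\min\{E_\varepsilon(w_\varepsilon,V),E_0(w_\varepsilon,V)\}+C\eta+o(1).
$$
Since $\eta$ is arbitrary, (5) follows. ∎

## 4. Lifting

**Proposition 4.** *Let $v_\varepsilon\in W^{2,d}(\mathbb R^d)$ satisfy $\|\nabla v_\varepsilon\|\le C$ and $\varepsilon\|\nabla^2v_\varepsilon\|\to0$. Let $U\Supset\Omega$ be open and let $\eta\in(0,1)$. There are $K\in\mathbb N$ and admissible functions $u_\varepsilon$ on $\mathbb R^d$ such that $\|u_\varepsilon-v_\varepsilon\|\to0$,*
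$$
E_\varepsilon(u_\varepsilon,\Omega)\le E_0(v_\varepsilon,U)+C\eta+o(1),
$$
*and $u_\varepsilon(x)=0$ whenever $v_\varepsilon=0$ on $Q(x,2K\varepsilon)$.*

*Proof.* **Step 1: construction.** By (G1), choose a positive integer $T$ with
$$
\int_{|\xi|>T}M(\xi)(1+|\xi|)^d\,d\nu_1\le\eta.
$$
Let $\mathcal N$ be a finite $\eta$-net in the unit sphere of $\mathbb R^{m\times d}$. Apply Theorem A(b) with $\sigma=1/K$, for a large integer $K\ge T/\eta$. For each $A\in\mathcal N$ we obtain a corrector $\psi_A$ on $[0,1)^d$ that vanishes $\nu_\sigma$-a.e. within distance $T\sigma$ of $\partial Y$ and satisfies
$$
\int_{\mathbb R^d}\int_{Y_\sigma(\xi)}f(\xi,A\xi+D^\xi_\sigma\psi_A)\,d\nu_\sigma\,d\nu_1\le g(A)+\eta|A|^d.\tag{8}
$$
In the discrete setting we take $\psi_A$ constant on the cells of side $\sigma$. Setting $\psi_{tA}=t\psi_A$ for $t\ge0$ extends (8) to the cone over $\mathcal N$.

Tile $\mathbb R^d$ by the cubes $q=K\varepsilon(i+[0,1)^d)$, $i\in\mathbb Z^d$. Let $A_q$ be the mean of $\nabla v$ on $q$, and choose $G_q\in|A_q|\,\mathcal N$ with $|G_q-A_q|\le\eta|A_q|$. Define
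$$
G(x)=G_q,\qquad\psi(x)=K\varepsilon\,\psi_{G_q}\Big(\frac x{K\varepsilon}-i\Big)\quad(x\in q),\qquad u=\Pi v+\psi.
$$
Then $u$ is admissible, and it vanishes on every $q$ on which $v$ vanishes. By Jensen's and Poincaré's inequalities,
$$
\|G\|\le C,\qquad\|G-\nabla v\|\le\eta\|\nabla v\|+CK\varepsilon\|\nabla^2v\|\le C\eta+o(1).\tag{9}
$$
Also $\|\psi\|\le K\varepsilon\|G\|\max_{A\in\mathcal N}\|\psi_A\|_{L^d(Y)}\to0$, so $\|u-v\|\to0$.

**Step 2: energy of the correctors.** Put $X_\xi=G\xi+D^\xi\psi$. For $x\in q$ and $|\xi|\le T$ there are two cases.

* The segment $[x,x+\varepsilon\xi]$ lies in the interior of $q$. Such interactions are counted in (8), after rescaling.
* Both endpoints lie within $T\varepsilon$ of $\partial q$. Then $\psi$ vanishes at both, so $X_\xi(x)=G_q\xi$ (for $\nu_\varepsilon$-a.e. such $x$). These points $x$ lie in a layer of $\nu_\varepsilon$-measure at most $C(T/K)|q|\le C\eta|q|$.

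Using (G1) in the second case, we get
$$
\int_{|\xi|\le T}\int_qf(\xi,X_\xi)\,dx\,d\nu_1\le\int_q\big(g(G)+C\eta|G|^d\big)\,dx.\tag{10}
$$
Summing over all $q$ and using (G0) gives $\int_{|\xi|\le1}\|X_\xi\|^d\,d\nu_1\le C$, and hence $[\psi]\le C$. Lemma 2 and the bound $\|D^\xi\Pi v\|\le|\xi|\,\|\nabla v\|$ now yield
$$
\|X_\xi\|+\|D^\xi u\|\le C(1+|\xi|)\qquad\text{for }\nu_1\text{-a.e. }\xi.\tag{11}
$$

**Step 3: errors.** We have $D^\xi u-X_\xi=\Pi(D^\xi v-G\xi)$. So for $|\xi|\le T$, (9) gives
$$
\|D^\xi u-X_\xi\|\le|\xi|\,\|\nabla v-G\|+\varepsilon|\xi|^2\|\nabla^2v\|\le(C\eta+o(1))|\xi|.\tag{12}
$$
Let $\Omega'\subset U$ be the union of the cubes $q$ that meet $\Omega$. Then
$$
\begin{aligned}
E_\varepsilon(u,\Omega)&\le\int_{|\xi|\le T}\int_{\Omega'}f(\xi,D^\xi u)\,dx\,d\nu_1+C\eta&&\text{by (11) and the choice of }T,\\
&\le\int_{|\xi|\le T}\int_{\Omega'}f(\xi,X_\xi)\,dx\,d\nu_1+C\eta+o(1)&&\text{by (L), Hölder, (11), (12), (G1)},\\
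&\le\int_Ug(\nabla v)\,dx+C\eta+o(1)&&\text{by (10), (2), (9).}
\end{aligned}
$$
This is the required estimate. ∎

## 5. The local problem

For $t>0$ and $z\in\mathbb R^m$ let
$$
c(t,z)=\min\Big\{\int_{\mathbb R^d}g(\nabla v):\ v\in W^{1,d}_{\rm loc}(\mathbb R^d),\ v=0\text{ on }Q(1),\ v=z\text{ outside }Q(e^t)\Big\}.
$$
The minimum exists by the direct method. Since $g$ is $d$-homogeneous, the value is the same for any pair of concentric cubes with side ratio $e^t$. Put
$$
\varphi_t(z)=t^{d-1}c(t,z)=c(t,tz)/t.
$$
This is the quantity in the definition of $\varphi$, with $L=e^t$.

**Lemma 5.** *We have $\varphi_t(z)\le C|z|^d$. The limit $\varphi=\lim_{t\to\infty}\varphi_t$ exists, equals $\inf_{t>0}\varphi_t$, and is convex. If $t_j\to\infty$ and $z_j\to z$, then $\limsup_j\varphi_{t_j}(z_j)\le\varphi(z)$.*

*Proof.* Testing with $z\,t^{-1}\log(2|x|_\infty)$ on $Q(e^t)\setminus Q(1)$ gives the bound.

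Let $v$ and $v'$ be minimizers for $c(t,z)$ and $c(t',z')$. In the sum $v(x)+v'(e^{-t}x)$, the first term is constant outside $Q(e^t)$ and the second vanishes inside it. Hence
$$
c(t+t',z+z')\le c(t,z)+c(t',z').\tag{13}
$$
Thus $t\mapsto c(t,tz)$ is subadditive and at most $Ct|z|^d$. By Fekete's lemma, $\varphi_t(z)\to\inf_t\varphi_t(z)$.

For $0<\lambda<1$, inequality (13) also gives
$$
\varphi_t(\lambda z+(1-\lambda)z')\le\lambda\varphi_{\lambda t}(z)+(1-\lambda)\varphi_{(1-\lambda)t}(z').\tag{14}
$$
Letting $t\to\infty$ proves convexity.

Finally, write $z_j=\lambda z+(1-\lambda)z_j'$, so that $z'_j\to z$. By (14), $\limsup_j\varphi_{t_j}(z_j)\le\lambda\varphi(z)+C(1-\lambda)|z|^d$. Let $\lambda\uparrow1$. ∎

By (1), $|\log\delta|\ll|\log r|$. Hence both $t=\log(2\delta/r)$ and $t=\log(\delta^2/(3r))$ satisfy
$$
t\to\infty,\qquad t^{1-d}=(\gamma+o(1))\,\delta^d.\tag{15}
$$

Let $Q_i=Q(i\delta,\delta)$. Given $0<s\le\delta/2$, let $S_i=Q(i\delta,2s)\setminus\overline Q(i\delta,s)$. Let $0\le\theta_i\le1$ be a cut-off that equals $1$ on $Q(i\delta,s)$, vanishes outside $Q(i\delta,2s)$, and satisfies $|\nabla\theta_i|\le C/s$.

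**Proposition 6.** *Let $U\Subset V$ be bounded open sets, with $U$ Lipschitz. Suppose that $v_\varepsilon$ is bounded in $W^{1,d}(V)$, converges to $u$ in $L^d(V)$, and vanishes on $V\cap P(r/2)$. Then $\liminf E_0(v_\varepsilon,V)\ge F(u,U)$.*

*Proof.* Consider only the indices $i$ for which $Q_i$ meets $U$. These cubes lie in $V$. Fix $n\in\mathbb N$. The frames $S_i$ corresponding to $s=\delta/2,\dots,\delta/2^n$ are disjoint, so one of these values of $s$ gives
$$
\sum_i\int_{S_i}|\nabla v|^d\le C/n.
$$
Let $z_i$ be the mean of $v$ on $S_i$, and put
$$
v^{\rm out}=v-\sum_i\theta_i(v-z_i),\qquad v^{\rm in}_i=z_i+\theta_i(v-z_i).
$$
At almost every point of $V$ outside the frames, one of these functions has gradient $\nabla v$ and the others have gradient zero. On the frames, Poincaré's inequality gives $s^{-d}\int_{S_i}|v-z_i|^d\le C\int_{S_i}|\nabla v|^d$. Therefore
$$
E_0(v^{\rm out},U)+\sum_iE_0(v_i^{\rm in},Q_i)\le E_0(v,V)+C/n.\tag{16}
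$$

Let $z_\varepsilon$ be the function equal to $z_i$ on $Q_i$. Each $v^{\rm in}_i$ vanishes on $Q(i\delta,r/2)$ and equals $z_i$ outside $Q_i$. With $t=\log(2\delta/r)$, the inequality $\varphi_t\ge\varphi$ and (15) give
$$
\sum_iE_0(v_i^{\rm in},Q_i)\ge\sum_ic(t,z_i)\ge t^{1-d}\sum_i\varphi(z_i)\ge(\gamma+o(1))\int_U\varphi(z_\varepsilon).\tag{17}
$$

Since $|S_i|\ge2^{-nd}|Q_i|$, Poincaré's inequality on each $Q_i$ gives $\|v-z_\varepsilon\|_{L^d(U)}\le C_n\delta\to0$, where $C_n$ may depend on $n$. Moreover $|v^{\rm out}-v|\le|v-z_\varepsilon|$ on $U$. So both $z_\varepsilon$ and $v^{\rm out}$ converge to $u$ in $L^d(U)$.

The functional $E_0(\cdot,U)$ is lower semicontinuous, and $\varphi$ is continuous with $0\le\varphi\le C|\cdot|^d$. Hence (16) and (17) give $F(u,U)\le\liminf E_0(v_\varepsilon,V)+C/n$. Let $n\to\infty$. ∎

**Proposition 7.** *Let $u\in C_c^\infty(\mathbb R^d)$. There is a bounded sequence $w_\varepsilon$ in $W^{1,d}(\mathbb R^d)$ such that $w_\varepsilon=0$ on $P(3r)$, $\|w_\varepsilon-u\|\to0$, and $\limsup E_0(w_\varepsilon,V)\le F(u,V)$ for every bounded open $V$ with $|\partial V|=0$.*

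*Proof.* Take $s=\delta^2$, $t=\log(s/(3r))$ and $z_i=u(i\delta)$. On $Q_i\setminus Q(i\delta,s)$ put $w=u-\theta_i(u-z_i)$. On $Q(i\delta,s)$ let $w$ be a minimizer for $c(t,z_i)$, translated and rescaled to that cube. Then $w\in W^{1,d}(\mathbb R^d)$ vanishes on $P(3r)$ and is supported in a fixed ball.

On $S_i$ we have $|u-z_i|\le Cs$, so $|\nabla w|\le C$ there. Also, $w=u$ outside a set of measure at most $C(s/\delta)^d\to0$. Let $z_\varepsilon=z_i$ on $Q_i$, and let $V'$ be the union of the cubes $Q_i$ that meet $V$. By (15),
$$
E_0(w,V)\le E_0(u,V)+\sum_{Q_i\subset V'}c(t,z_i)+o(1)=E_0(u,V)+\gamma\int_{V'}\varphi_t(z_\varepsilon)+o(1).
$$
The last integrand is uniformly bounded, $z_\varepsilon\to u$ a.e., and $|V'\setminus V|\to0$. Lemma 5 and the reverse Fatou lemma give the energy bound.

Taking $V$ to be a large ball shows that $w$ is bounded in $W^{1,d}$, and hence in $L^{2d}$. Since $|\{w\ne u\}|\to0$, Hölder's inequality gives $\|w-u\|\to0$. ∎

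## 6. Proof of Theorem 1

Lemma 5 gives the existence and convexity of $\varphi$.

**Lower bound.** Let $u_\varepsilon\to u$ in $L^d(\Omega)$. We may assume, passing to a subsequence, that $F_\varepsilon(u_\varepsilon)$ is bounded and converges to its lower limit.

Take open sets $U\Subset V\Subset W\Subset\Omega$, with $U$ Lipschitz, and a cut-off $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near $\overline W$. The function $w_\varepsilon=(\Pi\zeta)u_\varepsilon$, extended by zero, is admissible on $\mathbb R^d$. We have
$$
D^\xi w_\varepsilon=(\Pi\zeta)\,D^\xi u_\varepsilon+(\Pi D^\xi\zeta)\,u_\varepsilon(\cdot+\varepsilon\xi).
$$
For $|\xi|\le1$ this involves only segments well inside $\Omega$. So (G0) gives
$$
[w_\varepsilon]^d\le C\big(F_\varepsilon(u_\varepsilon)+\|u_\varepsilon\|^d_{L^d(\Omega)}\big)\le C.
$$
By Lemma 2, condition (3) holds. Let $v_\varepsilon=w_\varepsilon*\rho_h$ be given by Proposition 3.

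By (4), $v_\varepsilon$ is bounded in $W^{1,d}(V)$ and converges to $u$ in $L^d(V)$. In both settings, $w_\varepsilon=0$ Lebesgue-a.e. on $P(r-2\varepsilon)$. Since $\varepsilon,h\ll r$, it follows that $v_\varepsilon=0$ on $P(r/2)$. Proposition 6 and (5) give
$$
F(u,U)\le\liminf E_0(v_\varepsilon,V)\le\liminf E_\varepsilon(w_\varepsilon,W)\le\lim F_\varepsilon(u_\varepsilon).
$$
Let $U\uparrow\Omega$. The lower bound on $g$ shows that $u\in W^{1,d}(\Omega)$, and we obtain $F(u,\Omega)\le\lim F_\varepsilon(u_\varepsilon)$.

**Upper bound.** The Γ-limsup is lower semicontinuous in $L^d(\Omega)$, and $F(\cdot,\Omega)$ is continuous on $W^{1,d}(\Omega)$. By density, it suffices to consider restrictions to $\Omega$ of functions $u\in C_c^\infty(\mathbb R^d)$.

Take bounded open sets $\Omega\Subset U\Subset V$ with $|\partial V|=0$, and let $\eta\in(0,1)$. We apply three propositions in turn.

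1. Proposition 7 gives $w_\varepsilon\to u$ vanishing on $P(3r)$. Since $\|\nabla w_\varepsilon\|\le C$, condition (3) holds.
2. Proposition 3 gives $v_\varepsilon\to u$ vanishing on $P(2r)$, with $\|\nabla v_\varepsilon\|\le C$ and $\varepsilon\|\nabla^2v_\varepsilon\|\le C\varepsilon/h\to0$.
3. Proposition 4 gives admissible $u_\varepsilon\to u$. These vanish on $P(r)$, because $K\varepsilon\ll r$.

All three convergences are in $L^d$. The corresponding energy estimates give
$$
\limsup F_\varepsilon(u_\varepsilon)\le\limsup E_0(v_\varepsilon,U)+C\eta\le\limsup E_0(w_\varepsilon,V)+C\eta\le F(u,V)+C\eta.
$$
Let $\eta\to0$ and $V\downarrow\overline\Omega$. Since $|\partial\Omega|=0$, the Γ-limsup at $u$ is at most $F(u,\Omega)$. ∎
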